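\documentclass[a4paper,10pt,aps,pre,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\renewcommand{\vec}[1]{\mathbf #1}
\newcommand{\g}{\text{g}}
\newcommand{\li}{\text{l}}
\newcommand{\Bcl}{B_\text{cl}}
\newcommand{\Rc}{R_\text{c}}
\newcommand{\Vc}{V_\text{c}}
\newcommand{\Dr}{D_\text{r}}
\newcommand{\kb}{\bar\kappa}
\newcommand{\Pe}{\text{Pe}}
\newcommand{\dd}{\text{d}}

\begin{document}

\title{Nucleation barrier of phase-separating active fluids:\\ Hollow nuclei and the limits of classical theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nucleation in active fluids resembles that in passive ones, and current theories reduce it to the growth of a compact spherical droplet in an effective free energy. Here we drop the assumption on the shape and bound the least action over all interface histories in the thin-interface limit. The outcome is governed by the ratio $\theta$ of the effective tensions of bubbles and droplets. In $d=2,3$ dimensions the barrier is at least $1-(1-\theta)^d$ times the classical one for $\theta<1$, and it is exactly classical for $\theta\geqslant1$. For small $\theta$, hollow nuclei lower it by a factor of order $\theta$, even though all tensions are positive. For a single cluster of arbitrary shape in two dimensions we obtain a sharp result: the barrier is classical for $\theta\geqslant\frac12$, and for $\theta<\frac12$ it tends to $4\theta(1-\theta)$ times the classical value when transport in the liquid is slow. The hollow pathway beats the compact one in part of the parameter space of Active Model B+ and in the density-polarization theory of active Brownian particles, where the reduction factor is exponentially small in the propulsion speed.
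\end{abstract}

\maketitle


\section{Introduction}

The lifetime of a metastable phase is set by the least improbable fluctuation that destroys it. In equilibrium, the cost of this fluctuation is a difference of free energies. Away from equilibrium it is an action that depends on the whole history~\cite{fw}, and the most symmetric history need not be the cheapest~\cite{maier}. Self-propelled particles undergoing motility-induced phase separation~\cite{ct} are a natural place to ask how much of the equilibrium picture survives.

Richard, L\"owen, and Speck~\cite{rls} simulated the nucleation of active Brownian disks. Their rates behave qualitatively like those of a passive vapor, which led them to suggest that an effective free energy also governs the kinetics. They also found that the cluster size does not suffice as a reaction coordinate and that adding the radial polarization improves it. A kinetic theory of cluster growth appeared in the same year~\cite{redner}. Cates and Nardini~\cite{cn} later derived the effective free energy of a droplet for Active Model B+ at weak noise and small supersaturation. Langford and Omar~\cite{lo} extended this approach to active Brownian particles, and Ziethen \emph{et al.}~\cite{ziethen} recently recovered the barrier of Ref.~\cite{cn} within a more general nucleation theory.

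The theories of Refs.~\cite{cn,lo,ziethen} take the nucleus to be a compact, nearly spherical droplet, on the grounds that stable capillary waves have small amplitude. This argument controls fluctuations around the compact pathway, but it does not exclude a different pathway with smaller action. There is reason to look for one. In an active fluid, droplets and bubbles have different effective tensions~\cite{tjhung}, which in the theory of Ref.~\cite{lo} can be an order of magnitude apart. The compact pathway involves only the tension of droplets.

Here we work in the same limit as these theories but allow any shape and topology. We prove lower bounds on the barrier, which identify a range of parameters in which the classical value is exact. Outside this range we construct a pathway along which the classical value is undercut by an arbitrarily large factor: a small droplet first inflates into a thin shell, which then serves as a seed. For single clusters in two dimensions the bounds meet in two limits. Liquid shells are known in chemically active emulsions~\cite{shells}, and cavitation has been studied in transitions between morphologies of active clusters~\cite{morph}. We are not aware of earlier work in which either determines the nucleation barrier.

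The bounds are proved for the interface model of Sec.~\ref{sec:model}. The connection of this model to field theories rests on the standard thin-interface expansion, which is not a rigorous limit theorem.


\section{Model}
\label{sec:model}

\subsection{Interface dynamics}

We consider one conserved density in $d=2$ or $3$ dimensions. Gas and liquid ($\alpha=\g,\li$) coexist at densities $\rho_\alpha$, with $\Delta\rho=\rho_\li-\rho_\g$. At large scales each bulk phase has a diffusion coefficient $D_\alpha$ and a white current noise of variance $2M_\alpha$. The variance of its particle number per volume is then $\chi_\alpha=M_\alpha/D_\alpha$. In terms of $u_\alpha=\Delta\rho\,(\rho-\rho_\alpha)/\chi_\alpha$ and $m_\alpha=M_\alpha/\Delta\rho^2$, the current divided by $\Delta\rho$ is
\begin{equation}
  \label{eq:bulk}
  \vec j_\alpha=-m_\alpha\nabla u_\alpha+\sqrt{2m_\alpha}\,\boldsymbol\xi,
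  \qquad \nabla\cdot\vec j_\alpha=0,
\end{equation}
with unit white noise $\boldsymbol\xi$.

The liquid occupies a bounded region $\Omega$ of volume $V$. Its boundary $\Gamma$ has measure $P$, which we call the perimeter in both dimensions. The normal $\vec n$ points into the gas, and $\kappa$ is the sum of the principal curvatures, positive for a droplet. On $\Gamma$ we have two Gibbs-Thomson relations and mass conservation,
\begin{equation}
  \label{eq:gt}
  u_\alpha=s_\alpha\kappa, \qquad v_n=(\vec j_\li-\vec j_\g)\cdot\vec n,
\end{equation}
where $v_n$ is the normal velocity. A distant reservoir fixes the supersaturation $u_\g=h>0$. The coefficients $s_\g$ and $s_\li$ are the Ostwald tensions of droplets and bubbles in units of the respective noise. We assume that both are positive. The critical radius is $\Rc=(d-1)s_\g/h$.

For $s_\g=s_\li$ this is the familiar stochastic interface dynamics of a passive fluid~\cite{ko,bray}. Active interfaces have been treated in the same spirit in Refs.~\cite{tjhung,fausti}. The model collects the leading terms for $\Rc$ much larger than the interface width. Density shifts are then of order $\Rc^{-1}$, currents of order $\Rc^{-2}$, and times of order $\Rc^3$, so that diffusion is quasistatic and the bulk action is of order $\Rc^{d-1}$. Currents along the interface driven by curvature gradients are smaller by a factor $\Rc^{-1}$ in the mass balance. Shifting Eq.~(\ref{eq:gt}) by forcing the interfacial layer itself would cost an action of order $\Rc^d$.

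We measure lengths in units of $\Rc$, times in units of $\Rc^3/(m_\g s_\g)$, and actions in units of $s_\g\Rc^{d-1}$. Then $h=d-1$, and two parameters remain,
\begin{equation}
  \theta=s_\li/s_\g, \qquad \mu=m_\li/m_\g .
\end{equation}

\subsection{Action}

A function $p$ on $\Gamma$ has a harmonic extension into each phase, which we take to vanish at the reservoir. Let $E_\alpha(p,p')=\int_\alpha\nabla p\cdot\nabla p'$ be the Dirichlet form of these extensions. Equations~(\ref{eq:bulk}) and (\ref{eq:gt}) give $\oint pv_n=\sum_\alpha\int_\alpha\vec j_\alpha\cdot\nabla p$. The mean of this quantity plus half its variance per unit time is the Hamiltonian
\begin{equation}
  \label{eq:H}
  H(p)=E_\g(p,p-\kappa+h)+\mu E_\li(p,p-\theta\kappa).
\end{equation}
The weak-noise action~\cite{fw} of a history is
\begin{equation}
  \label{eq:action}
  \mathcal A=\int\mathcal L\,\dd t, \qquad
  \mathcal L=\sup_p\Big[\oint pv_n-H(p)\Big].
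\end{equation}

We call the boundary of the unbounded gas component the \emph{outer boundary}. An overbar denotes the average over it with the harmonic measure seen from infinity, \emph{i.e.}, with the normalized charge density of a conductor of that shape. Splitting off this average gives
\begin{equation}
  \label{eq:split}
  E_\g(p,p')=E_0(p,p')+C\,\bar p\,\bar p' .
\end{equation}
The forms $E_0$ and $E_\li$ are non-negative and vanish when one argument is constant.

In $d=3$, $C=E_\g(1,1)$ is the capacity. In $d=2$ the reservoir has to be placed at a finite distance $L$, as in Ref.~\cite{cn}. We retain $L$ only in $C=2\pi/\ln(L/R_\text{cap})$, where $R_\text{cap}<L$ is the logarithmic capacity of $\Omega$, and we assume $L>2$. This neglects powers of the size of $\Omega$ divided by $L$ and is part of the definition of the model. Our lower bounds hold for any $C>0$. It is convenient to set
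\begin{equation}
  \tilde\mu=\mu\ln L \quad (d=2), \qquad \tilde\mu=\mu \quad (d=3).
\end{equation}


\section{Kinetics}

\subsection{Nucleation barrier}

An admissible history starts from $P=0$ and evolves smoothly except at finitely many times. At these times the topology may change, while $P$ and $V$ stay continuous. The barrier $B$ is the infimum of $\mathcal A$ over admissible histories that reach the critical volume $\Vc=S_d/d$, where $S_2=2\pi$ and $S_3=4\pi$. It is the exponent of the nucleation rate at weak noise. The histories we construct continue to grow at no further cost, so a larger target volume would give the same bounds.

For a compact sphere, reversing the relaxation costs the classical effective free energy~\cite{cn}
\begin{equation}
  F(R)=S_d\Big(R^{d-1}-\frac{d-1}{d}R^d\Big).
\end{equation}
Its maximum is $\Bcl=F(1)=S_d/d$, and its derivative with respect to the volume is
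\begin{equation}
  f(R)=(d-1)(1/R-1).
\end{equation}

We also define a single-cluster barrier $B_1$. In $d=2$ it is the infimum over histories whose outer boundary is one closed curve \emph{of arbitrary shape}. In $d=3$ we require the outer boundary to be one sphere. Cavities are unrestricted in both cases. Clearly $B\leqslant B_1\leqslant\Bcl$.

With $x_+=\max(x,0)$, our main results are the following bounds, valid for all $\theta,\mu>0$:
\begin{align}
  \label{eq:all}
  B/\Bcl&\geqslant1-(1-\theta)_+^d, \\
  \label{eq:single}
  B_1/\Bcl&\geqslant1-(1-2\theta)_+^d, \\
  \label{eq:upper}
  B_1/\Bcl&\leqslant\theta\,\big(2d+c_d\sqrt{\tilde\mu}\big),
\end{align}
with $c_2=3$ and $c_3=7$. The bound~(\ref{eq:single}) is sharp in two limits,
\begin{align}
  \label{eq:slow}
  \lim_{\tilde\mu\to0}B_1/\Bcl&=1-(1-2\theta)_+^d &&(\theta\text{ fixed}), \\
  \label{eq:small}
  \lim_{\theta\to0}B_1/(\theta\Bcl)&=2d &&(\mu,L\text{ fixed}).
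\end{align}

Hence the classical barrier is exact among all histories if $\theta\geqslant1$. Among single clusters it is exact for every $\mu$ if and only if $\theta\geqslant\frac12$. For small $\theta$, the unrestricted barrier lies between $d\theta\Bcl$ and $2d\theta\Bcl$ to leading order. We prove the lower bounds in this section and the remaining statements in Sec.~\ref{sec:path}.

\subsection{Bounding the action}

We use the standard method of Hamilton-Jacobi subsolutions, with trial functions $W(P,V)$ that are continuously differentiable. Let $a=\partial_PW$ and $b=\partial_VW$. Since $\dot P=\oint\kappa v_n$ and $\dot V=\oint v_n$, we have $\dot W=\oint pv_n$ with $p=a\kappa+b$. Equation~(\ref{eq:action}) thus gives $\dot W\leqslant\mathcal L+H(p)$. From Eqs.~(\ref{eq:H}) and (\ref{eq:split}),
\begin{align}
  H(p)={}&\mu\,a(a-\theta)E_\li(\kappa,\kappa)+a(a-1)E_0(\kappa,\kappa) \nonumber\\
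  &+C(a\kb+b)\big[(a\kb+b)-(\kb-h)\big].
\end{align}
Suppose we know that $\kb\geqslant\kappa_0$, and that
\begin{equation}
  \label{eq:crit}
  0\leqslant a\leqslant\min(\theta,1), \qquad
  0\leqslant a\kappa_0+b\leqslant\kappa_0-h .
\end{equation}
Because $0\leqslant a\leqslant1$, the second condition also holds with $\kb$ in place of $\kappa_0$. All three terms of $H(p)$ are then non-positive. Therefore, \emph{as long as Eq.~(\ref{eq:crit}) holds, the action is at least the increase of $W$}. What remains is a geometric problem, namely to bound $\kb$ from below in terms of $P$ and $V$.

\subsection{Arbitrary configurations}

Define $\varrho$ by $P=S_d\varrho^{d-1}$. Every smooth configuration obeys
\begin{equation}
  \label{eq:geo1}
  \kb\geqslant(d-1)/\varrho .
\end{equation}
Inequalities of this type are known in potential theory~\cite{am,amo,miao,zhou}. We give a short proof, which needs no assumption on the topology. The integrals run over the outer boundary, whose measure is at most $P$.

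In $d=3$, let $U$ be harmonic outside, with $U=1$ on the outer boundary and $U\to0$ at infinity. The harmonic measure has density $|\nabla U|/C$. The function $|\nabla U|^{1/2}$ is subharmonic~\cite{sw}, and hence so is
\begin{equation}
  \Phi=\frac{|\nabla U|}{U}=\sup_{t\geqslant0}\big(2t|\nabla U|^{1/2}-t^2U\big).
\end{equation}
On the boundary, $\partial_n|\nabla U|=-\kappa|\nabla U|$ and thus $\partial_n\Phi=|\nabla U|^2-\kappa|\nabla U|$. At infinity $\Phi\simeq1/|\vec x|$, with flux $-4\pi$. For a subharmonic function the flux at infinity is at least the flux at the boundary. Together with the Cauchy-Schwarz inequality this yields
\begin{equation}
  C\kb\geqslant4\pi+\oint|\nabla U|^2\geqslant4\pi+\frac{C^2}{P}\geqslant\frac{2C}{\varrho}.
\end{equation}

In $d=2$, let $G$ be the exterior Green's function, which vanishes on the outer boundary and grows as $\ln|\vec x|$. The harmonic measure has density $|\nabla G|/2\pi$. Now $\Phi=|\nabla G|e^G$ is subharmonic because its logarithm is, and its flux at infinity vanishes. The same argument gives $2\pi\kb\geqslant\oint|\nabla G|^2\geqslant4\pi^2/P$. This proves Eq.~(\ref{eq:geo1}).

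We now take $\kappa_0=(d-1)/\varrho$ and a function $W$ of the perimeter alone, with $W(0)=0$ and $a=\min(\theta,1-\varrho)$. Conditions~(\ref{eq:crit}) hold for $\varrho\leqslant1$. By the isoperimetric inequality, every history that reaches $\Vc$ passes through $\varrho=1$. Therefore
\begin{equation}
  B\geqslant(d-1)S_d\int_0^1\min(\theta,1-\varrho)\,\varrho^{d-2}\,\dd\varrho,
\end{equation}
which evaluates to Eq.~(\ref{eq:all}).

\subsection{Single clusters}

To any configuration we associate the concentric shell with the same perimeter and volume. Its radii $R>r\geqslant0$ solve
\begin{equation}
  \label{eq:equiv}
  P=S_d(R^{d-1}+r^{d-1}), \quad V=S_d(R^d-r^d)/d .
\end{equation}
At fixed $V$ the perimeter of a shell increases with $R$, so the isoperimetric inequality guarantees a unique solution. For the configurations that enter $B_1$ we claim the stronger inequality
\begin{equation}
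  \label{eq:geo2}
  \kb\geqslant(d-1)/R .
\end{equation}
For $d=2$ it is proved in Sec.~\ref{sec:planar}. For $d=3$, let $R'$ be the radius of the outer sphere, so that $\kb=2/R'$. Merging the enclosed gas into one concentric ball keeps $V$ and does not increase $P$. Hence $R\geqslant R'$, which is the claim.

Set $q=(1-2\theta)_+$ and $\tilde R^d=(R^d-r^d)/(1-q^d)$. We choose
\begin{equation}
  \label{eq:W}
  W=\begin{cases}
    F(R)-S_d\big(qr^{d-1}-\frac{d-1}{d}r^d\big), & r\geqslant qR,\\[2pt]
    (1-q^d)F(\tilde R), & r\leqslant qR.
  \end{cases}
\end{equation}
The branches agree at $r=qR$. We have $\tilde R\leqslant R$ on the first branch and $\tilde R\geqslant R$ on the second.

Let $V_\text{o}=S_dR^d/d$, $V_\text{i}=S_dr^d/d$, and $\kappa_0=(d-1)/R$. Equation~(\ref{eq:equiv}) implies
\begin{equation}
  \dd W=(a\kappa_0+b)\,\dd V_\text{o}+\Big(a\frac{d-1}{r}-b\Big)\dd V_\text{i}.
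\end{equation}
Comparison with Eq.~(\ref{eq:W}) gives, on both branches,
\begin{equation}
  a=\frac{(r-qR)_+}{R+r}, \qquad a\kappa_0+b=f(R_\text{m}),
\end{equation}
where $R_\text{m}=\max(R,\tilde R)$. These expressions are continuous, also at $r=0$.

Since $r<R$, we have $0\leqslant a\leqslant(1-q)/2=\min(\theta,\frac12)$. For $R_\text{m}\leqslant1$ we also have $0\leqslant f(R_\text{m})\leqslant f(R)=\kappa_0-h$. Conditions~(\ref{eq:crit}) therefore hold until $R_\text{m}$ first equals one, which happens no later than $V=\Vc$. At that moment $W=(1-q^d)\Bcl$ on the second branch. On the first branch $W\geqslant(1-q^d)\Bcl$, because the subtracted term is largest at $r=q$, where it equals $q^d\Bcl$. This proves Eq.~(\ref{eq:single}).

\subsection{Curvature of a planar cluster}
\label{sec:planar}

In two dimensions, Eq.~(\ref{eq:geo2}) reads
\begin{equation}
  \label{eq:planar}
  \frac{1}{\kb}\leqslant R=\frac{P}{4\pi}+\frac{V}{P}.
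\end{equation}
Disks and annuli give equality. We have not found this inequality in the literature.

We first remove the cavities. Let the enclosed gas have perimeter $P_\text{i}$ and area $V_\text{i}$, and let primes refer to the filled cluster, which has the same $\kb$. Then
\begin{equation}
  R-R'=\frac{P_\text{i}}{P}\Big[\frac{P'+P_\text{i}}{4\pi}-\frac{V'}{P'}-\frac{V_\text{i}}{P_\text{i}}\Big]\geqslant0
\end{equation}
by the isoperimetric inequality. It thus suffices to treat a simply connected cluster.

After rescaling, its exterior is the image of $|w|>1$ under a conformal map $Z(w)=w+O(1)$. The harmonic measure is the uniform measure on $|w|=1$. With $z=1/w$ we write $Z'(w)=Y(z)^2$ and $X=1/Y$. Both $X$ and $Y$ are analytic in the unit disk and of the form $1+O(z^2)$. For $A=\sum_nA_nz^n$ let $\|A\|^2=\sum_n|A_n|^2$.

The curvature is $\kappa=\text{Re}(1+wZ''/Z')/|Z'|=|X|^2+2\,\text{Re}(zX'X^*)$. Averaging it, and using the usual formulas for length and area, we obtain
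\begin{gather}
  \kb=1+\sum_{n\geqslant2}(2n+1)|X_n|^2, \quad
  \Lambda\equiv\frac{P}{2\pi}=\|Y\|^2, \\
  \frac{V}{\pi}=1-\int|Y^2-1|^2\,\dd\nu, \quad
  \dd\nu=\frac{\dd^2z}{\pi|z|^4}.
\end{gather}
All area integrals are over the unit disk. We will use Carleman's inequality~\cite{carleman},
\begin{equation}
  \label{eq:carleman}
  \int|A|^4\,\frac{\dd^2z}{\pi}\leqslant\|A\|^4 .
\end{equation}

Put $\delta=Y-1$, so that $|Y^2-1|^2=|\delta|^4+4|\delta|^2\,\text{Re}\,Y$. Equation~(\ref{eq:carleman}) applied to $\delta/z$ gives $\int|\delta|^4\dd\nu\leqslant(\Lambda-1)^2$. Hence
\begin{equation}
  R\geqslant1-\frac{T}{2\Lambda}, \qquad T=4\int|\delta|^2\,\text{Re}\,Y\,\dd\nu .
\end{equation}
If $\kb\Lambda\geqslant2$, then Eq.~(\ref{eq:planar}) follows from $R\geqslant\Lambda/2$. We may therefore assume $\kb\Lambda<2$, and it is enough to show
\begin{equation}
  \label{eq:goal}
  T\leqslant2\Lambda(1-1/\kb).
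\end{equation}

We need two estimates of $T$. For the first, let $A=(X-1)/z^2$, so that $\delta=-z^2AY$. H\"older's inequality, followed by Eq.~(\ref{eq:carleman}) for $A^2$ and for $Y$, gives
\begin{equation}
  T\leqslant4\int|A|^2|Y|^3\,\frac{\dd^2z}{\pi}\leqslant4\|A^2\|\,\Lambda^{3/2}.
\end{equation}
Note that $\sum_j(2j+5)|A_j|^2=\kb-1$. Applying the Cauchy-Schwarz inequality to each coefficient of $A^2$ yields $\|A^2\|^2\leqslant(\kb-1)^2\sup_n\gamma_n$, where
\begin{equation}
  \gamma_n=\sum_{j+k=n}\frac{1}{(2j+5)(2k+5)}=\frac{1}{n+5}\sum_{j=0}^n\frac{1}{2j+5}.
\end{equation}
The differences $1/(2j+5)-1/14$ are positive only for $j\leqslant4$, and these five add up to less than $0.27<4/14$. The last sum is thus at most $(n+5)/14$, so $\gamma_n\leqslant1/14$ and
\begin{equation}
  \label{eq:T1}
  T\leqslant c\,\Lambda^{3/2}(\kb-1), \qquad c=\sqrt{8/7}.
\end{equation}

For the second estimate we use $\text{Re}\,Y\leqslant1+|\delta|$ and $\int|\delta|^2\dd\nu=\sum_{n\geqslant2}|Y_n|^2/(n-1)\leqslant\Lambda-1$. The Cauchy-Schwarz inequality then gives
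\begin{equation}
  \label{eq:T2}
  T\leqslant4(\Lambda-1)\big(1+\sqrt{\Lambda-1}\big).
\end{equation}

If $c\kb\sqrt\Lambda\leqslant2$, Eq.~(\ref{eq:T1}) implies Eq.~(\ref{eq:goal}). Otherwise $c\kb\sqrt\Lambda>2>\kb\Lambda$, which forces $\Lambda<8/7$ and $\kb>7/4$. In that case Eq.~(\ref{eq:T2}) gives $T<6/7<2\Lambda(1-1/\kb)$. This completes the proof.


\section{Transition pathway}
\label{sec:path}

\subsection{Hollow nuclei}

We now let $\Omega$ be an actual concentric shell with radii $R>r$. By symmetry and concavity, the optimal $p$ in Eq.~(\ref{eq:action}) takes constant values $p_\text{o}$ and $p_\text{i}$ on the two spheres. Then $\oint pv_n=p_\text{o}\dot V+(p_\text{o}-p_\text{i})\dot V_\text{i}$, and maximizing gives
\begin{equation}
  \label{eq:shell}
  \mathcal L=\frac{(\dot V+Cf)^2}{4C}+\frac{(\dot V_\text{i}+\mu C_\li g)^2}{4\mu C_\li},
\end{equation}
with $f=f(R)$ and $g=\theta(d-1)(1/R+1/r)$. The conductances are
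\begin{align}
  C&=4\pi R, & C_\li&=\frac{4\pi rR}{R-r} && (d=3),\\
  C&=\frac{2\pi}{\ln(L/R)}, & C_\li&=\frac{2\pi}{\ln(R/r)} && (d=2).
\end{align}

Noise in the liquid creates interface at the price $\theta$ per unit perimeter. Meanwhile, however, the cluster has to be kept from evaporating. What makes the pathway work is that $C_\li$ diverges for a thin shell, so that inflation is fast and this second cost vanishes. Fix a final cavity radius $r_*\leqslant1$ and a small number $\epsilon$. The history has four stages.

(i) A compact droplet grows to radius $\epsilon$ by reversed relaxation. The cost is $F(\epsilon)=O(\epsilon^{d-1})$.

(ii) At fixed liquid volume, $R^d-r^d=\epsilon^d$, a cavity grows from $r=0$ to $r_*$ with $\dot V_\text{i}=\mu C_\li g$. The second term of Eq.~(\ref{eq:shell}) contributes $\int g\,\dd V_\text{i}=\theta\int\dd P$, which tends to $2\theta S_dr_*^{d-1}$ as $\epsilon\to0$.

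To bound the first term we need the duration $\dd t=\dd V_\text{i}/(\mu C_\li g)$. In $d=3$ we use $r^2(R-r)\leqslant\epsilon^3$ and find $\dd t\leqslant\epsilon^3\dd r/(2\mu\theta R)$, while $Cf^2/4\leqslant4\pi/R$. In $d=2$ we use $r^2\ln(R/r)\leqslant\epsilon^2/2$ and find $\dd t\leqslant\epsilon^2\dd r/(2\mu\theta)$, while $Cf^2/4\leqslant\text{const}/R^2$. Since $R\geqslant\max(r,\epsilon)$, in both cases the cost is at most a constant times
\begin{equation}
  \epsilon^d\int_0^{r_*}\frac{\dd r}{R^2}\leqslant2\epsilon^{d-1}.
\end{equation}

(iii) The cavity is held at $r=r_*$ while the shell thickens to $R_1=(1+r_*^d)^{1/d}$, where $V=\Vc$. We choose $\dot V=C\sqrt{f^2+\omega^2}$ with $\omega^2=\mu g^2C_\li/C$. The cost per unit volume is then
\begin{equation}
  \frac{\mathcal L}{\dot V}=f_++\frac12\Big(\sqrt{f^2+\omega^2}-|f|\Big).
\end{equation}
The first term integrates to at most $F(1)-F(r_*)$.

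(iv) An arbitrarily small additional action takes $V$ beyond $\Vc$. From then on $R>1$, so the noiseless dynamics $\dot V=-Cf$ increases the volume whatever the cavity does.

Adding the costs and letting $\epsilon\to0$, we obtain for every $r_*\in(0,1]$
\begin{equation}
  \label{eq:trial}
  \frac{B_1}{\Bcl}\leqslant1-d(1-2\theta)r_*^{d-1}+(d-1)r_*^d+I(r_*),
\end{equation}
where the cost of holding the cavity open is
\begin{equation}
  I(r_*)=\frac d2\int_{r_*}^{R_1}\Big(\sqrt{f^2+\omega^2}-|f|\Big)R^{d-1}\,\dd R .
\end{equation}
The bracket is at most $\omega$, whose singularity $(R-r_*)^{-1/2}$ is integrable.

\subsection{Optimal pathway}

For $\theta<\frac12$ we choose $r_*=q=1-2\theta$. Equation~(\ref{eq:trial}) becomes $B_1/\Bcl\leqslant1-q^d+I(q)$, and $I(q)=O(\sqrt{\tilde\mu})$ at fixed $\theta$. Together with Eq.~(\ref{eq:single}) this proves Eq.~(\ref{eq:slow}), the case $\theta\geqslant\frac12$ being immediate. In this limit no single cluster does better than the hollow pathway. In two dimensions,
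\begin{equation}
  B_1\to4\theta(1-\theta)\,\Bcl \qquad (\theta\leqslant\tfrac12).
\end{equation}

For general $\tilde\mu$ we choose $r_*=1$, which gives $B_1/\Bcl\leqslant2d\theta+I(1)$. In $d=3$, with $x=2^{1/3}-1<0.26$,
\begin{align}
  I(1)&\leqslant3\theta\sqrt\mu\int_1^{1+x}\frac{R(R+1)}{\sqrt{R-1}}\,\dd R \nonumber\\
  &=3\theta\sqrt\mu\,\big(4x^{1/2}+2x^{3/2}+\tfrac25x^{5/2}\big)<7\theta\sqrt\mu .
\end{align}
In $d=2$ we substitute $R=e^{t^2}$ and set $t_1^2=\frac12\ln2$. Bounding the integrand, which is convex in $t^2$, by its chord gives
\begin{align}
  I(1)&\leqslant2\theta\sqrt{\tilde\mu}\int_0^{t_1}\big(e^{2t^2}+e^{t^2}\big)\,\dd t \nonumber\\
  &\leqslant2t_1\big(2+\tfrac{\sqrt2}{3}\big)\,\theta\sqrt{\tilde\mu}<3\theta\sqrt{\tilde\mu}.
\end{align}
This proves Eq.~(\ref{eq:upper}).

Finally, the bracket in $I(1)$ is also at most $\omega^2/(2|f|)$, and $\omega\propto\theta$. Dominated convergence gives $I(1)/\theta\to0$ as $\theta\to0$. With Eq.~(\ref{eq:single}), Eq.~(\ref{eq:small}) follows.

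\subsection{Reaction coordinate}

For $\tilde\mu\to0$ the cavity of a thick shell is frozen, and the shell grows without noise exactly when $R>1$. The hollow pathway crosses this threshold with liquid volume $(1-q^d)\Vc$, whereas a compact droplet crosses it with $\Vc$. The number of particles therefore cannot serve as the reaction coordinate. The natural pair of variables, on which $W$ in Eq.~(\ref{eq:W}) depends, is volume and perimeter.

The compact sphere of radius $\Rc$ remains a stationary state for every $\theta$. A measurement of the critical radius alone would thus not reveal the lower barrier.

\subsection{Active Model B+}

In this model~\cite{tjhung,cn} the current of the density $\phi$ is
\begin{equation}
  \vec J=-\nabla\big[f_0'(\phi)-K\nabla^2\phi+\lambda|\nabla\phi|^2\big]+\zeta\nabla^2\phi\,\nabla\phi
\end{equation}
plus white noise of constant variance $2D$, so that $\mu=1$. We recall how the two tensions arise~\cite{tjhung}. Let $z$ be the coordinate along $\vec n$. To first order in $\kappa$ the normal current vanishes across the interface, which means
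\begin{equation}
  \partial_z\big[f_0'-K\phi_{zz}-K\kappa\phi_z+(\lambda-\tfrac\zeta2)\phi_z^2\big]=\zeta\kappa\phi_z^2 .
\end{equation}
We integrate once, multiply by $\psi_z$ with $\dd\psi/\dd\phi=e^{(\zeta-2\lambda)\phi/K}$, and integrate again. The terms $\phi_{zz}$ and $\phi_z^2$ in the bracket combine into a total derivative. The bulk value of $f_0'$ on side $\alpha$ is then shifted by $\kappa\sigma_\alpha/\Delta\psi$, with
\begin{align}
  \sigma_\g&=\int\big[K\phi_z\psi_z+\zeta\phi_z^2(\psi_\li-\psi)\big]\dd z,\\
  \sigma_\li&=\int\big[K\phi_z\psi_z-\zeta\phi_z^2(\psi-\psi_\g)\big]\dd z .
\end{align}
Hence $s_\alpha=\sigma_\alpha\Delta\phi/(D\Delta\psi)$ and $\theta=\sigma_\li/\sigma_\g$. Our $\Bcl$ is the barrier of Ref.~\cite{cn}.

The difference of the tensions is $\sigma_\li-\sigma_\g=-\zeta\Delta\psi\int\phi_z^2\dd z$. For $\zeta\leqslant0$ and $\sigma_\g>0$ we thus have $\theta\geqslant1$, and the barrier of Ref.~\cite{cn} is optimal among all shapes.

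For $\zeta>0$ this need not be so. On the line $\zeta=2\lambda$, with a symmetric double well $f_0$, one has $\psi=\phi$ and $\theta=(K-\zeta)/(K+\zeta)$. In three dimensions Eq.~(\ref{eq:upper}) gives
\begin{equation}
  \frac{B}{\Bcl}\leqslant13\,\frac{K-\zeta}{K+\zeta} \qquad (0<\zeta<K).
\end{equation}
The classical barrier is therefore too high at least for $6K/7<\zeta<K$, and by a diverging factor as $\zeta\to K$. Both Ostwald tensions are positive in this interval, and so is their mean, the capillary-wave tension~\cite{fausti}. The conditions of validity stated in Ref.~\cite{cn} are thus met, but they are not sufficient.

\subsection{Active Brownian particles}

For disks, the mean-field theory of Refs.~\cite{bls,sbml} evolves the density $\rho$ and the polarization $\vec p$ with a decreasing effective speed $v(\rho)$. We supplement it with the noise of independent particles~\cite{dean},
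\begin{align}
  \partial_t\rho&=-\nabla\cdot\big(v\vec p-D\nabla\rho+\sqrt{2D\rho}\,\boldsymbol\xi\big),\\
  \partial_t\vec p&=-\tfrac12\nabla(v\rho)+D\nabla^2\vec p-\Dr\vec p+\sqrt{\Dr\rho}\,\boldsymbol\eta,
\end{align}
where $\boldsymbol\eta$ is a second unit white noise. A conserved noise in the second equation is irrelevant at large scales and has been omitted. We define
\begin{equation}
  y=\int_0^\rho\frac{\dd\rho'}{v}, \quad \Pi=v\rho+2D\Dr y, \quad N=v\rho+\frac{2D\Dr\rho}{v}.
\end{equation}
Eliminating $\vec p$ in the bulk gives $D_\alpha=v\Pi'(\rho)/(2\Dr)$ and $M_\alpha=vN/(2\Dr)$. A shift $\delta\Pi$ from coexistence thus corresponds to $u_\alpha=\Delta\rho\,\delta\Pi/N_\alpha$.

Across the interface the current vanishes to the required order. Then $\vec p=D\nabla y$, and $\Pi-2D^2\nabla^2y$ is constant. Multiplying by $y_z$ and integrating yields the equal-area rule for $\Pi$ as a function of $y$ (cf.\ Ref.~\cite{solon}). At first order in $\kappa$ it yields the same shift $\delta\Pi=2D^2\kappa\int y_z^2\dd z/\Delta y$ on both sides. Therefore
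\begin{equation}
  \theta=\frac{N_\g}{N_\li}, \qquad \mu=\frac{v(\rho_\li)}{\theta\,v(\rho_\g)} .
\end{equation}
Since $\Pi_\g=\Pi_\li$ and $(N-\Pi)'=-2D\Dr\rho v'/v^2>0$, we always have $\theta<1$. At the critical point $\theta\to1$, so the classical barrier holds for single clusters in its vicinity.

Now take the linear law $v=v_0(1-\rho/\rho_*)$ of Refs.~\cite{bls,sbml}, and let $\Pe=v_0/\sqrt{2D\Dr}$ be large. With $t=-\ln(1-\rho/\rho_*)\propto y$,
\begin{equation}
  \frac{\Pi}{v_0\rho_*}=e^{-t}-e^{-2t}+\frac{t}{\Pe^2}.
\end{equation}
Equality of $\Pi$ in the two phases gives $t_\g\simeq t_\li/\Pe^2$. The equal-area rule gives $\frac12-t_\li^2/(2\Pe^2)=O(t_\g^2)$. Hence $t_\li=\Pe+O(1/\Pe)$ and $t_\g\simeq1/\Pe$, so that
\begin{equation}
  \theta\simeq\Pe\,e^{-\Pe}, \qquad \mu\simeq1/\Pe .
\end{equation}
Both parameters vanish, and Eqs.~(\ref{eq:single}) and (\ref{eq:upper}) meet. At fixed $L/\Rc$,
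\begin{equation}
  \label{eq:abp}
  \frac{B_1}{\Bcl}\simeq4\,\Pe\,e^{-\Pe} \qquad (\Pe\to\infty).
\end{equation}
By Eq.~(\ref{eq:all}), the unrestricted barrier is asymptotically at least half of this. The limits of weak noise and large $\Rc$ are taken before $\Pe\to\infty$.

In this theory the polarization forms a layer of constant strength on $\Gamma$. Because $\oint\vec x\cdot\vec n=dV$ for any shape, the radial polarization per particle used in Ref.~\cite{rls} is constant to leading order. Unlike the perimeter, it does not distinguish large hollow clusters from compact ones.


\section{Conclusions}

We have bounded the nucleation barrier of a phase-separating active fluid without prescribing the shape of the nucleus. The effective free energy suggested in Ref.~\cite{rls} and computed in Refs.~\cite{cn,lo} gives the exact thin-interface barrier when the tension of bubbles is at least that of droplets. For single clusters in two dimensions half that tension suffices, and this threshold cannot be lowered for all mobilities. When bubbles are much cheaper, the barrier scales as $s_\li\Rc^{d-1}$ instead of $s_\g\Rc^{d-1}$. It is then set by the tension of bubbles, although the phase that nucleates is the liquid.

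Several questions remain open. For several interacting clusters, and for non-spherical outer surfaces in three dimensions, our bounds leave a gap of up to a factor of two in the limits~(\ref{eq:slow}) and (\ref{eq:small}). Extending Eq.~(\ref{eq:geo2}) to all configurations would close it. We have not located the onset of the hollow pathway at finite $\tilde\mu$, nor computed prefactors. In two dimensions the bound~(\ref{eq:upper}) weakens logarithmically with the distance to the reservoir.

The shell must also be thicker than the interface, which requires large nuclei. Our results therefore do not describe the clusters of a few hundred disks in Ref.~\cite{rls}, or the exponent $3/2$ fitted there. Equation~(\ref{eq:abp}) depends on the mean-field closure and its noise, and should not be applied quantitatively to hard disks. The criterion itself can be tested without sampling rare events. One has $\theta=(\delta\rho_\li/\chi_\li)/(\delta\rho_\g/\chi_\g)$, where $\delta\rho_\alpha$ are the density shifts on the two sides of a curved interface. These shifts and the bulk number fluctuations are stationary quantities that are accessible in simulations.


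\end{document}
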